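\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FK}{\mathsf{k}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cntr}{\operatorname{cntr}}
\newcommand{\bx}{\boxtimes}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\Kas}{\mathsf{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tq}{\widetilde q}
\newcommand{\spsi}{\widehat\Psi}

\begin{document}

\title[Edge operators and the Geer--Kashaev--Turaev state sum]{Edge operators and the invariance of the Geer--Kashaev--Turaev state sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

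\begin{abstract}
Geer, Kashaev and Turaev derived from a $\spsi$-system in a monoidal category a state sum invariant of links in closed oriented 3-manifolds with flat bundles. We give a short proof of their invariance theorem under the same hypotheses. We attach to each edge of a tetrahedron an operator that changes the charge. These operators cancel around an edge of a triangulation. This gives independence of the charge at the outset, and invariance under moves then needs only uncharged $6j$-symbols.
\end{abstract}

\maketitle

\section*{Introduction}

State sums on triangulations turn monoidal categories into invariants of 3-manifolds. The first examples are due to Turaev and Viro \cite{TV}, and Barrett and Westbury \cite{BW} extended them to spherical categories. Kashaev \cite{K} found a state sum of a different kind. It requires a link through all vertices of the triangulation, and its $6j$-symbols depend on half-integers called charges. Baseilhac and Benedetti \cite{BB} supplied the topological foundations. Geer, Kashaev and Turaev \cite{GKT} then isolated the underlying categorical structure, which they called a $\spsi$-system. Their main result \cite[Theorem 29]{GKT} says that, up to powers of a scalar $\tq$, the state sum depends only on the manifold $M$, the link, a conjugacy class of homomorphisms $\pi_1(M)\to G$, and a class in $H^1(M;\Z/2\Z)$.

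This paper gives a shorter proof of that result, stated below as Theorem~\ref{T:main}. The original proof develops a calculus of operators modulo the tetrahedral form $T$. It uses this calculus to compute symmetry, pentagon and inversion identities for charged $6j$-symbols. Last, it deduces independence of the charge from a theorem of Neumann and from invariance under moves, by retriangulating until a given edge can be removed.

Three observations replace these steps. First, $T$ is a change-of-basis matrix. An operator identity that holds modulo $T$ therefore holds exactly on the spaces that enter the state sum, and no special calculus is needed (Section~\ref{S:hat}). Second, a change of charge is effected by operators $\sigma_e$, one for each edge of a tetrahedron. The axioms of a $\spsi$-system say that opposite edges have the same effect on $T$ and that the three effects multiply to $1$. The symmetry of the charged symbols can then be read off from that of the uncharged ones (Section~\ref{S:edge}). Third, the operators $\sigma_e$ cancel in pairs around an edge. So independence of the charge comes first, and before each move we may choose a charge for which the symbols involved are uncharged (Section~\ref{S:proof}). The charged pentagon and inversion identities never appear.

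We quote one theorem, the connectivity of Hamiltonian triangulations under moves \cite{BB}, which is also quoted in \cite{GKT}. Everything else is proved here. This includes the result of Neumann and the gauge invariance, for which \cite{GKT} refers to other papers.

The definitions are those of \cite{GKT}. So are Lemmas~\ref{L:dual}--\ref{L:lambda}, the operators $\sA,\sB,\mu$, and the genericity arguments for colorings; we include the proofs. The relations among the $\sigma_e$ are modeled on those among the shape parameters of an ideal tetrahedron \cite{NZ}. The corresponding changes of charge go back to Neumann \cite{N1}. They are the leading--trailing deformations of \cite{FG} and the shape gauge transformations of the state integral models \cite{AK,KLV}. Our proof of Lemma~\ref{L:Neumann} uses the idea of Neumann's rotation levels \cite{N2}, and a similar computation appears in \cite[Section 3]{FG}. Gauge invariance is proved, as in \cite{GPT}, by sweeping a new vertex across an old one; we organize the sweep by an $st$-numbering \cite{LEC}. For relative spherical categories the state sum is a modified Turaev--Viro invariant \cite{GP}, and such invariants have a skein-theoretic construction \cite{CGHP}. That approach needs a pivotal structure and a modified trace, which are not assumed here.

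\section{$\Psi$-systems and tetrahedral forms}

\subsection{$\Psi$-systems}
Let $\mathcal C$ be a monoidal category with product $\bx$ and unit $\mathbb I$, linear over the field $\FK=\End(\mathbb I)$. By Mac Lane's theorem we may take it to be strict. We write $1$ for identity morphisms. An object $V$ is \emph{simple} if each $f\in\End(V)$ equals $\langle f\rangle 1$ for a unique $\langle f\rangle\in\FK$.

A \emph{$\Psi$-system} is a family of simple objects $\{V_i\}_{i\in I}$ with $\Hom(V_i,V_j)=0$ for $i\ne j$, together with an involution $i\mapsto i^*$ of $I$ and morphisms $b_i\colon\mathbb I\to V_i\bx V_{i^*}$, $d_i\colon V_i\bx V_{i^*}\to\mathbb I$ such that
\begin{equation}\label{E:zigzag}
(1\bx d_{i^*})(b_i\bx1)=\Id_{V_i}=(d_i\bx1)(1\bx b_{i^*}).
\end{equation}
There is one more axiom, on the \emph{multiplicity spaces}
\[
H^{ij}_k=\Hom(V_k,V_i\bx V_j),\qquad H_{ij}^k=\Hom(V_i\bx V_j,V_k).
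\]
If $H^{ij}_k\ne0$ for some $k$, then the identity of $V_i\bx V_j$ must be a finite sum of morphisms that factor through objects of the family.

\subsection{The operators $A$ and $B$}
Put $\hat H=\bigoplus H^k_{ij}$, $\check H=\bigoplus H^{ij}_k$ and $H=\hat H\oplus\check H$. For $x\in H^k_{ij}$ and $y\in H^{ij}_k$ set
\begin{align*}
Ax&=(1\bx x)(b_{i^*}\bx1)\in H^{i^*k}_j, & Ay&=(d_{i^*}\bx1)(1\bx y)\in H^j_{i^*k},\\
Bx&=(x\bx1)(1\bx b_j)\in H^{kj^*}_i, & By&=(1\bx d_j)(y\bx1)\in H^i_{kj^*}.
\end{align*}
By \eqref{E:zigzag}, $A$ and $B$ are involutions of $H$. Define a symmetric bilinear form on $H$ by $\langle x,y\rangle=\langle xy\rangle$ for such $x,y$, all other pairs of multiplicity spaces being orthogonal. A star denotes the transpose for this form.

\begin{lemma}\label{L:dual}
\textup{(i)} The spaces $H^{ij}_k$ and $H^k_{ij}$ are finite dimensional and dual to each other. If they are non-zero for some $k$, then $\Id_{V_i\bx V_j}=\sum_{k,\nu}e_{k\nu}e^{k\nu}$, where $(e_{k\nu})_\nu$ and $(e^{k\nu})_\nu$ are dual bases.

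\textup{(ii)} The operators $A,B$ have transposes, and $(ABA)^*=BAB$.
\end{lemma}

\begin{proof}
(i) Suppose that some $H^{ij}_k$ is non-zero. Write the identity as a finite sum $\sum e_{k\nu}e^{k\nu}$ with the $e_{k\nu}\in H^{ij}_k$ linearly independent. Composing with $x$ and $y$ as above gives $x=\sum_\nu\langle x,e_{k\nu}\rangle e^{k\nu}$ and $y=\sum_\nu\langle e^{k\nu},y\rangle e_{k\nu}$, so we have dual bases. If $H^k_{ij}\ne0$, then $H^{i^*k}_j=AH^k_{ij}\ne0$. By the case just treated $H^j_{i^*k}\neq0$, and hence $H^{ij}_k\ne0$.

(ii) Transposes exist because $A$ and $B$ permute the multiplicity spaces. The morphisms $b_{i^*},d_i$ make $V_{i^*}$ a dual of $V_i$, and so $V_{j^*}\bx V_{i^*}$ is a dual of $V_i\bx V_j$. Written out, $ABAx$ and $BABy$ are the morphisms dual to $x$ and $y$. Duality reverses composition, so $\langle ABAx,BABy\rangle=\langle x,y\rangle$. The claim follows, since $ABA$ and $BAB$ are involutions exchanging $\hat H$ and $\check H$.
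\end{proof}

\subsection{The forms $T$ and $\bar T$}
Define linear forms on $H^{\otimes4}$ by
\begin{align*}
T(u,v,x,y)&=\langle u(v\bx1)(1\bx x)y\rangle&&\text{on } H^m_{kl}\otimes H^k_{ij}\otimes H^{jl}_n\otimes H^{in}_m,\\
\bar T(u,v,x,y)&=\langle u(1\bx v)(x\bx1)y\rangle&&\text{on } H^m_{in}\otimes H^n_{jl}\otimes H^{ij}_k\otimes H^{kl}_m,
\end{align*}
and by zero on all other products of multiplicity spaces. The displayed restrictions are the positive and negative \emph{$6j$-symbols}. For $X\in\End(H)$, we write $X_r$ for $X$ acting on the $r$-th factor of $H^{\otimes4}$.

\begin{lemma}\label{L:sym}
For all $u,v,x,y\in H$,
\[
T(u,v,x,y)=\bar T(A^*y,u,Av,x)=\bar T(u,Ax,Bv,y)=\bar T(v,Bx,y,B^*u).
\]
\end{lemma}

\begin{proof}
We may assume that the indices match as in the definition of $T$, since otherwise all four terms vanish. Put $\xi=u(v\bx1)(1\bx x)$ and $\eta=(v\bx1)(1\bx x)y$. Then $T(u,v,x,y)$ equals both $\langle A\xi,A^*y\rangle$ and $\langle B^*u,B\eta\rangle$. By the definitions,
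\[
A\xi=(1\bx u)(Av\bx1)x,\qquad B\eta=v(1\bx Bx)(y\bx1).
\]
This gives the first and the last expression in $\bar T$. The middle one follows from $(v\bx1)(1\bx x)=(1\bx Ax)(Bv\bx1)$, which holds by \eqref{E:zigzag}.
\end{proof}

\section{The $6j$-symbols of a colored simplex}

\subsection{The algebraic data}\label{S:data}
Fix a group $G$, finite subsets $I_g\subset I$ for $g\in G$, and a function $\bb\colon I\to\FK$. Call $g$ \emph{good} if $I_g\ne\emptyset$. We assume:
\begin{itemize}
\item[(D1)] $i\in I_g$ implies $i^*\in I_{g^{-1}}$;
\item[(D2)] if $i\in I_g$, $j\in I_h$ and $k\notin I_{gh}$, then $H^{ij}_k=0$;
\item[(D3)] if $i\in I_g$, $j\in I_h$ and $gh$ is good, then $H^{ij}_k\ne0$ for some $k\in I_{gh}$;
\item[(D4)] every finite subset of $G$ has a left translate consisting of good elements;
\item[(D5)] $\bb(i^*)=\bb(i)$, and $\sum_{i\in I_g,\,j\in I_h}\bb(i)\bb(j)\dim H^{ij}_k=\bb(k)$ whenever $g,h$ are good and $k\in I_{gh}$.
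\end{itemize}

A \emph{coloring} of a simplex or of a triangulation is a function $\Phi$ from oriented edges to $G$ with $\Phi(yx)=\Phi(xy)^{-1}$, and with $\Phi(xy)\Phi(yz)=\Phi(xz)$ on every face $xyz$. It is \emph{admissible} if its values are good. A \emph{state} $\varphi$ gives each oriented edge a label $\varphi(xy)\in I_{\Phi(xy)}$, with $\varphi(yx)=\varphi(xy)^*$. Writing $V_{xy}=V_{\varphi(xy)}$, we attach to a face with ordered vertices $x,y,z$ the dual spaces
\[
H^+_{xyz}=\Hom(V_{xz},V_{xy}\bx V_{yz}),\qquad H^-_{xyz}=\Hom(V_{xy}\bx V_{yz},V_{xz}).
\]
The operator $A$ maps $H^\pm_{xyz}$ to $H^\mp_{yxz}$, and $B$ maps it to $H^\mp_{xzy}$. Let $H^+\subset\check H$ and $H^-\subset\hat H$ be the sums of all multiplicity spaces that arise in this way. A state of a tetrahedron $1234$ determines the $6j$-symbols
\begin{equation}\label{E:slots}
\begin{aligned}
T_{1234}&\colon H^-_{134}\otimes H^-_{123}\otimes H^+_{234}\otimes H^+_{124}\to\FK,\\
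\bar T_{1234}&\colon H^-_{124}\otimes H^-_{234}\otimes H^+_{123}\otimes H^+_{134}\to\FK.
\end{aligned}
\end{equation}
To \emph{contract} two forms along a face is to insert dual bases of its two spaces and sum.

\subsection{The pentagon and bubble identities}\label{S:matrix}
Take an admissibly colored simplex with vertices $0,\dots,n$. View these vertices as the corners of a convex polygon, and label its sides. Fix a triangulation of the polygon. A choice of labels on its diagonals and of a basis vector of $H^+_{xyz}$ for each triangle $x<y<z$ gives, by composition, an element of
\[
\Hom(V_{0n},V_{01}\bx\dots\bx V_{n-1,n}).
\]
These elements form a basis, and the dual basis is obtained by composing the dual vectors. This follows from (D2), (D3) and Lemma~\ref{L:dual}(i), applied to one triangle at a time. For a quadrilateral, the definitions now say that \emph{$T$ and $\bar T$ are the mutually inverse transition matrices between the bases of its two triangulations}.

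\begin{lemma}\label{L:pent}
For an admissible coloring the following hold.

\textup{(i)} Label all edges of the simplex $01234$ except $13$. Then, contracting along the common faces,
\[
\sum_{\varphi(13)}\cntr(T_{1234}\otimes T_{0134}\otimes T_{0123})=\cntr(T_{0124}\otimes T_{0234}).
\]

\textup{(ii)} Label the edges $12,23,13$ of the simplex $1234$. Then, contracting along the three faces that contain $4$,
\[
\sum_{\varphi(14),\varphi(24),\varphi(34)}\bb(\varphi(14))\,\bb(\varphi(34))\,\cntr(T_{1234}\otimes\bar T_{1234})=\bb(\varphi(13))\,\langle\cdot,\cdot\rangle
\]
as forms on $H^-_{123}\otimes H^+_{123}$.
\end{lemma}

\begin{proof}
(i) Both sides compute the transition matrix from the triangulation of the pentagon with diagonals $14,24$ to the one with diagonals $02,03$. The left side uses three flips and the right side two.

(ii) Let $k,l,m$ label $13,34,14$. Summing over $\varphi(24)$ and contracting along $124$ and $234$ multiplies two inverse matrices. Contracting along $134$ then leaves $\langle\cdot,\cdot\rangle$ times $\dim H^m_{kl}=\dim H^{ml^*}_k$. Now sum over $l,m$ using (D5).
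\end{proof}

\section{$\spsi$-systems}\label{S:hat}

\subsection{The square roots}
An operator is \emph{grading-preserving} if it maps each multiplicity space to itself. A \emph{$\spsi$-system} is a $\Psi$-system with invertible, symmetric, grading-preserving operators $\rho,\gamma$ on $H$ such that
\begin{equation}\label{E:roots}
\begin{gathered}
\rho^2=B^*B,\qquad B\rho B=\rho^{-1},\qquad \rho\gamma=\gamma\rho,\\
\gamma^2=(AB)^3,\qquad A\gamma A=B\gamma B=\gamma^{-1},
\end{gathered}
\end{equation}
and such that, with $\lambda=BA\rho^{-1}AB$,
\begin{align}
T\rho_1\lambda_2&=T\rho_3\lambda_4, & T\rho_1\rho_2&=T\gamma_3\rho_4,\label{E:used}\\
T\gamma_1\gamma_2&=T\gamma_3\gamma_4, & T\lambda_1&=T\gamma_2\lambda_3\lambda_4.\label{E:unused}
\end{align}
In \cite{GKT} the operators $\rho,\gamma,\lambda$ are written $R^{1/2},C^{1/2},L^{1/2}$. Put
\[
\mu=A\rho^{-1}A=B\lambda B,\qquad q=\rho\mu\lambda^{-1}\gamma^{-1}.
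\]
By \eqref{E:roots}, the operators $\lambda,\mu,q$ are grading-preserving and commute with $\gamma$.

\begin{lemma}\label{L:lambda}
The operator $\lambda$ is symmetric. The operators $\sA=\lambda A$ and $\sB=\rho B$ are symmetric involutions, and $A^*=\lambda\sA$, $B^*=\rho\sB$.
\end{lemma}

\begin{proof}
Put $U=ABA$, so that $U^*=BAB$ and $\lambda=U^*\rho U^*$. Since $\rho$ commutes with $UU^*=\gamma^2$, we also have $\lambda=U\rho U$. Hence $\lambda^*=\lambda$ and $A\lambda A=BA\rho AB=\lambda^{-1}$. Next,
\[
\lambda^2=(BAB)B^*AB=A^*(B^*A^*B^*)AB=A^*(ABA)AB=A^*A.
\]
So $\sA^2=1$, $A^*=\lambda^2A=\lambda\sA$ and $\sA^*=\lambda^2A\lambda=\sA$. The same computation applies to $B$ and $\rho$.
\end{proof}

\subsection{The scalar $\tq$}
From now on we make the assumption of \cite[Theorem 29]{GKT}: there is a non-zero $\tq\in\FK$ such that
\begin{equation}\label{E:hyp}
Tq_r=T\bigl(\tq\Id_{\hat H}\oplus\,\tq^{\,-1}\Id_{\check H}\bigr)_r\qquad(r=1,2,3,4).
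\end{equation}
All operators will be restricted to $H^+\oplus H^-$. For scalars and linear forms, $\doteq$ means equality up to an integer power of $\tq$. For operators on $H^+\oplus H^-$, it means equality up to an integer power of $q$.

\begin{lemma}\label{L:q}
The operator $q$ acts on $H^\pm$ as the scalar $\tq^{\,\mp1}$. Moreover,
\[
\lambda\rho\doteq\rho\lambda,\qquad\mu\doteq\rho^{-1}\gamma\lambda\doteq\mu^*.
\]
\end{lemma}

\begin{proof}
Let $x\in H^+_{234}$ for some state of a triangle $234$. By (D4), its coloring extends to an admissible coloring of a tetrahedron $1234$. By (D3), we can label $12$ and $14$ so that $H^+_{124}$ contains some $y\ne0$. The vector $x'=qx-\tq^{\,-1}x$ lies in $H^+_{234}$, and $T(\cdot,\cdot,x',y)=0$ by \eqref{E:hyp}. As $T$ is an invertible matrix (Section~\ref{S:matrix}), $x'=0$. For $H^-$, argue in the same way with a vector of $H^-_{123}$ and a non-zero vector of $H^-_{134}$.

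Thus $q$ commutes with grading-preserving operators, and it is inverted by transposition and by conjugation with $A$ or $B$. So relations $\doteq$ may be multiplied and transposed. The definition of $q$ gives $\mu\doteq\rho^{-1}\gamma\lambda$. Substituting this in $\mu^*=B^*\lambda B^*=\rho^2\mu\rho^{-2}$ gives $\lambda\rho\doteq\rho\lambda$, and then $\mu^*\doteq\mu$.
\end{proof}

\section{Charged forms and edge operators}\label{S:edge}

\subsection{Charges on a tetrahedron}
Let $\Delta$ be an oriented tetrahedron. An ordering $o=wxyz$ of its vertices is \emph{positive} if the vectors $wx,wy,wz$ form a positive basis, and \emph{negative} otherwise. A \emph{charge} on $\Delta$ is a function $c$ from its edges to $\frac12\Z$ that agrees on opposite edges and sums to $\frac12$ over the sides of a face. The \emph{standard charge} $c_o$ is $\frac12$ on $wy$ and $xz$, and $0$ elsewhere.

For an edge $wx$, choose a positive ordering $wxyz$ and define a function $s_{wx}$ on the edges:
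\[
s_{wx}=\tfrac12\text{ on }wy,xz,\qquad s_{wx}=-\tfrac12\text{ on }wz,xy,\qquad s_{wx}=0\text{ on }wx,yz.
\]
It does not depend on the direction of $wx$. Opposite edges give the same function, and the three functions so obtained sum to zero. Any two of the three form a basis of the lattice of differences of charges.

For $o=1234$, let $W_o=T$ if $o$ is positive and $W_o=\bar T$ if $o$ is negative. With $\alpha=c(12)$ and $\beta=c(23)$, the \emph{charged form} of \cite{GKT} is
\[
W_o(c)=\begin{cases}
T\,q_1^{4\alpha\beta}\rho_1^{2\beta}\rho_2^{-2\alpha}\lambda_3^{-2\alpha}\rho_3^{-2\beta}&\text{if $o$ is positive,}\\[2pt]
\bar T\,q_1^{-4\alpha\beta}\lambda_2^{-2\alpha}\rho_2^{-2\beta}\rho_3^{-2\alpha}\rho_4^{2\beta}&\text{if $o$ is negative.}
\end{cases}
\]
Note that $W_o(c_o)=W_o$.

Give a face $f$ the sign $\epsilon(f)=+$ if the order of its vertices agrees with the orientation of $\partial\Delta$, and $\epsilon(f)=-$ otherwise. These are the signs in \eqref{E:slots}. We index the tensor factors by the faces as in \eqref{E:slots}, and regard $W_o(c)$ as a form on $\mathcal H_o=\bigotimes_fH^{\epsilon(f)}$. In particular, the power of $\tq$ in a relation $\doteq$ between such forms is the same for all states.

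\subsection{The edge operators}
To the sides of a face $f$ with vertices $x<y<z$ we attach the operators
\[
\theta_{f,xy}=\lambda^{-1},\qquad\theta_{f,yz}=\rho,\qquad\theta_{f,xz}=\mu.
\]
For an edge $e$ of $\Delta$, let $\sigma_e\in\End(\mathcal H_o)$ act as $\theta_{f,e}^{\,\epsilon(f)}$ on each of the two faces $f\supset e$. By Lemma~\ref{L:q}, the $\sigma_e$ commute up to powers of $\tq$. For $o=1234$ we read off from \eqref{E:slots}:
\begin{equation}\label{E:table}
\begin{array}{c|cccc}
&\sigma_{12}&\sigma_{23}&\sigma_{34}&\sigma_{24}\\[2pt]\hline
o\text{ positive}&\lambda_2\lambda_4^{-1}&\rho_2^{-1}\lambda_3^{-1}&\rho_1^{-1}\rho_3&\mu_3\rho_4\\[2pt]
o\text{ negative}&\lambda_1\lambda_3^{-1}&\lambda_2\rho_3&\rho_2^{-1}\rho_4&\rho_1^{-1}\mu_2^{-1}
\end{array}
\end{equation}
Therefore, with $\pm$ the sign of $o$,
\begin{equation}\label{E:charged}
W_o(c)\doteq W_o\,\sigma_{23}^{\pm2\alpha}\sigma_{34}^{\mp2\beta},\qquad c=c_o\pm2\alpha s_{23}\mp2\beta s_{34}.
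\end{equation}

Call two orderings $o,o'$ \emph{adjacent} if they differ by the exchange of two consecutive vertices. Define $\iota\colon\mathcal H_o\to\mathcal H_{o'}$ to act by $\sA$ on a face whose first two vertices are exchanged, by $\sB$ on a face whose last two vertices are exchanged, and by the identity on the other faces.

\begin{proposition}\label{P:key}
For every charge $c$, edge $e$, and adjacent orderings $o,o'$,
\[
W_o(c+s_e)\doteq W_o(c)\,\sigma_e\qquad\text{and}\qquad W_o(c)\doteq W_{o'}(c)\,\iota.
\]
\end{proposition}

\begin{proof}
Exchanging the first two vertices of a face reverses its sign and swaps the roles of the sides $yz$ and $xz$. Correspondingly, conjugation by $A$ sends $(\lambda^{-1},\rho,\mu)$ to the inverses of $(\lambda^{-1},\mu,\rho)$. Likewise, conjugation by $B$ sends it to the inverses of $(\mu,\rho,\lambda^{-1})$. By Lemma~\ref{L:q}, the same holds for $\sA$ and $\sB$ up to $\doteq$. So $\iota$ commutes with every $\sigma_e$ up to a power of $\tq$.

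By symmetry we may take $o'=1234$ to be the negative ordering. Lemma~\ref{L:sym} compares $W_{o'}$ with $W_o$ for $o=2134$, $1324$, $1243$. Substitute $A=\lambda^{-1}\sA$, $A^*=\lambda\sA$, $B=\rho^{-1}\sB$, $B^*=\rho\sB$ and use the last row of \eqref{E:table}. In the three cases we find
\begin{equation}\label{E:swap}
\begin{array}{rccc}
W_o=&W_{o'}\sigma_{12}\,\iota,&W_{o'}\sigma_{23}^{-1}\iota,&W_{o'}\sigma_{34}\,\iota,\\[3pt]
c_o=&c_{o'}+s_{12},&c_{o'}-s_{23},&c_{o'}+s_{34}.
\end{array}
\end{equation}

For a family of integers $n=(n_e)$ put $\sigma^n=\prod\sigma_e^{n_e}$. The $n$ with $W_o\sigma^n\doteq W_o$ form a subgroup $N$ of $\Z^6$. By \eqref{E:swap}, it is the same for all orderings. For a positive ordering, \eqref{E:used} and Lemma~\ref{L:q} give
\[
T\sigma_{12}=T\sigma_{34},\qquad T\sigma_{23}\sigma_{34}\sigma_{24}\doteq T\rho_1^{-1}\rho_2^{-1}\gamma_3\rho_4=T.
\]
So $N$ contains the difference of any two opposite edges and the sum of the sides of a face. These generate all relations among the $s_e$. Hence \eqref{E:charged} extends to
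\[
W_o\Bigl(c_o+\sum n_es_e\Bigr)\doteq W_o\,\sigma^n\qquad\text{for every }n.
\]
This is the first claim. Together with \eqref{E:swap}, it gives the second.
\end{proof}

\section{Three-manifold invariants}

\subsection{Triangulations and moves}
Let $M$ be a closed connected oriented 3-manifold and $L\subset M$ a non-empty link. Our triangulations are \emph{quasi-regular}: tetrahedra are embedded, but two of them may share several vertices, edges or faces. Equivalently, no edge is a loop. We name a simplex by its vertices when it lies in a given tetrahedron. An \emph{$H$-triangulation} of $(M,L)$ is a triangulation $\T$ with a set $\LL$ of edges whose union is $L$ and contains every vertex. Triangulations and links are considered up to ambient isotopy.

We use two moves between $H$-triangulations, and their inverses. The \emph{$2\to3$ move} replaces two tetrahedra with a common face by three tetrahedra around a new edge, and keeps $\LL$. The \emph{bubble move} opens a face $123$ with $13\in\LL$ and inserts two tetrahedra $1234$, glued along their three faces at a new vertex $4$. It replaces $13$ by $14$ and $34$ in $\LL$.

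\begin{proposition}[{\cite[Proposition 4.23]{BB}}]\label{P:BB}
Any two $H$-triangulations of $(M,L)$ are joined by a finite sequence of these moves and their inverses, all of whose terms are $H$-triangulations of $(M,L)$.
\end{proposition}

\subsection{Charges}
A \emph{charge} on $(\T,\LL)$ is a charge $c(\Delta,\cdot)$ on each tetrahedron $\Delta$, such that $\sum_{\Delta\supset e}c(\Delta,e)$ is $0$ for $e\in\LL$ and $1$ for every other edge.

It has a class $[c]\in H^1(M;\Z/2\Z)$. Take a generic closed curve that always leaves a tetrahedron by a face $f'$ different from its face of entry $f$. The value of $[c]$ on it is the sum modulo $2$ of the numbers $2c(\Delta,f\cap f')$. To see that this is a cohomology class, note that the charges at a vertex of $\Delta$ sum to $\frac12$. So $2c(\Delta,f\cap f')\equiv1+\eta_\Delta(f)+\eta_\Delta(f')$ for some function $\eta_\Delta$ on the faces of $\Delta$. The sum is then the value of the dual 1-cochain $1+\eta_\Delta(f)+\eta_{\Delta'}(f)$, where $f$ separates $\Delta$ from $\Delta'$. This cochain vanishes on the loop around each edge.

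For an edge $e$ of $\T$, let $D_e$ equal $s_e$ on each tetrahedron containing $e$, and zero on the others.

\begin{lemma}[Neumann \cite{N1}; see also \cite{BB}]\label{L:Neumann}
The charges in the class of $c$ are exactly the functions $c+\sum n_eD_e$ with $n_e\in\Z$.
\end{lemma}

\begin{proof}
Throughout, $wxyz$ is a positive ordering of a tetrahedron $\Delta$. By definition,
\begin{equation}\label{E:D}
2\sum n_eD_e(\Delta,wx)=(n_{wz}-n_{xz})-(n_{wy}-n_{xy}).
\end{equation}
This telescopes around the edge $wx$, so $c+\sum n_eD_e$ is a charge.

Let $c'$ be any charge and $\xi=2(c'-c)$. The values of $\xi$ sum to zero at each vertex of each tetrahedron, and around each edge. The link of a vertex $w$ is simply connected. Hence there are integers $\phi(f,w)$, for the faces $f\ni w$, such that
\begin{equation}\label{E:phi}
\xi(\Delta,wx)=\phi(wxz,w)-\phi(wxy,w).
\end{equation}
The ordering $xwzy$ is also positive, so $\xi(\Delta,wx)=\phi(wxy,x)-\phi(wxz,x)$. It follows that
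\[
m_{wx}=\phi(f,w)+\phi(f,x)
\]
is the same for all faces $f$ around the edge $wx$. On each face,
\[
2\phi(wxy,w)=m_{wx}+m_{wy}-m_{xy}.
\]
So $m$ is a cocycle modulo $2$, and \eqref{E:D}, \eqref{E:phi} give $c'-c=\sum\frac12m_eD_e$.

We claim that $[m]=[c']-[c]$. For each passage of a curve from $f$ to $f'$, choose an end $w$ of the edge $f\cap f'$. The passage contributes $\phi(f,w)+\phi(f',w)$ to $[c']-[c]$. Now group the terms by faces. A face with chosen vertices $w,w'$ contributes $m_{ww'}$, or $0$ if $w=w'$. The edges $ww'$ form a loop homotopic to the curve, which proves the claim.

If $[c']=[c]$, then $m_{wx}\equiv k_w+k_x\pmod 2$ for some integers $k_w$. Subtracting $k_w$ from $\phi(\cdot,w)$ makes every $m_e$ even, as required. Conversely, if $c'=c+\sum n_eD_e$, we may take $\phi(wxy,w)=n_{wx}+n_{wy}-n_{xy}$. Then $m=2n$, so $[c']=[c]$.
\end{proof}

\subsection{The state sum}
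A \emph{gauge} is a function $\delta$ from the vertices of $\T$ to $G$. It acts on colorings by $(\delta\Phi)(xy)=\delta(x)\Phi(xy)\delta(y)^{-1}$. Holonomy identifies the orbits with the conjugacy classes $[\Phi]$ of homomorphisms $\pi_1(M)\to G$.

Let $\Phi$ be an admissible coloring and $c$ a charge. Order the vertices of $\T$, so that each tetrahedron $\Delta$ gets an ordering $o(\Delta)$. Given a state $\varphi$, let $|\Delta|_\varphi$ be the restriction of $W_{o(\Delta)}(c|_\Delta)$ to the spaces of the four faces. Each face has opposite signs in its two tetrahedra, so we can contract along all faces and set
\[
\Kas(\T,\LL,\Phi,c)=\sum_\varphi\ \prod_{e\in\LL}\bb(\varphi(e))\ \cntr\Bigl(\bigotimes_\Delta|\Delta|_\varphi\Bigr).
\]

\begin{theorem}[Geer--Kashaev--Turaev]\label{T:main}
Consider a $\spsi$-system satisfying \eqref{E:hyp}, with data satisfying \textup{(D1)--(D5)}. Up to integer powers of $\tq$, the scalar $\Kas(\T,\LL,\Phi,c)$ is determined by $M$, the isotopy class of $L$, the conjugacy class $[\Phi]$, and the class $[c]\in H^1(M;\Z/2\Z)$.
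\end{theorem}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

\begin{lemma}\label{L:order}
Up to $\doteq$, the state sum does not depend on the ordering of the vertices or on the choice of $c$ in its class.
\end{lemma}

\begin{proof}
Exchange two consecutive vertices. By Proposition~\ref{P:key}, each face containing both of them receives the same operator $\sA$ or $\sB$ from its two tetrahedra. A symmetric involution carries dual bases to dual bases, so the contraction is unchanged.

Next replace $c$ by $c+D_e$. By Proposition~\ref{P:key}, each face $f\supset e$ receives $\theta_{f,e}$ from one of its tetrahedra and $\theta_{f,e}^{-1}$ from the other. These cancel in the contraction, because $\theta_{f,e}^*\doteq\theta_{f,e}$. Lemma~\ref{L:Neumann} finishes the proof.
\end{proof}

If $\T$ has a charge of class $\zeta$, we may therefore write $\Kas(\T,\Phi,\zeta)$, leaving $\LL$ understood.

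\begin{lemma}\label{L:move}
Let $\T$ arise from $\T'$ by a $2\to3$ move or a bubble move. Let $\Phi$ be an admissible coloring of $\T$ and $\Phi'$ its restriction to $\T'$. If one of $\T,\T'$ has a charge of class $\zeta$, then so has the other, and $\Kas(\T,\Phi,\zeta)\doteq\Kas(\T',\Phi',\zeta)$.
\end{lemma}

\begin{proof}
The vertices involved in the move are pairwise joined by edges of $\T$, so they are distinct. The move thus takes place in an embedded ball, which for a bubble move is flattened to a face in $\T'$. Every loop can be pushed off the ball, so charges that agree outside it have the same class. Call a charge \emph{standard} if it is standard on each tetrahedron of the ball. We show that every charge can be made standard by adding multiples of the $D_e$, and that standard charges on $\T$ and $\T'$ correspond.

\emph{The $2\to3$ move.} Name and order the vertices so that the ball consists of $0124$, $0234$ in $\T'$ and of $0134$, $1234$, $0123$ in $\T$, with all five orderings positive.

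On $\T'$, use $D_{01},D_{12}$ to make a charge standard on $0124$, and then $D_{23},D_{34}$ to make it standard on $0234$. On $\T$, use $D_{01},D_{04}$ for $0134$, and then $D_{12},D_{24}$ for $1234$. The edge $13$ has total charge $1$, so its charge in $0123$ is now $\frac12$. Hence a multiple of $D_{02}$ makes $0123$ standard. No step disturbs an earlier one.

In both triangulations, the standard charges of the ball give $\frac12$ to each of $02,03,14,24$ and $0$ to the other boundary edges. In $\T$ they give $1$ to $13$. So a standard charge on either triangulation determines one on the other that agrees with it outside the ball. For these charges, the state sums are equal by Lemma~\ref{L:pent}(i).

\emph{The bubble move.} Order the vertices as $1234$. Use $D_{14},D_{24}$ to make a charge on $\T$ standard on one of the two new tetrahedra. The totals at $14,24,34$ are $0,1,0$, so it is standard on the other too. Together the two tetrahedra give $1$ to $13$ and $0$ to $12$ and $23$. Deleting them therefore identifies the standard charges on $\T$ with the charges on $\T'$. For these charges, the state sums are equal by Lemma~\ref{L:pent}(ii).
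\end{proof}

For a vertex $v$ and $g\in G$, let $\delta^{v,g}$ be the gauge equal to $g$ at $v$ and to $1$ elsewhere.

\begin{lemma}\label{L:gauge}
If $g$ is good and both $\Phi$ and $\delta^{v,g}\Phi$ are admissible, then $\Kas(\T,\Phi,\zeta)\doteq\Kas(\T,\delta^{v,g}\Phi,\zeta)$.
\end{lemma}

\begin{proof}
The tetrahedra at $v$ form a cone $v*S$, where $S$ is a 2-sphere divided into embedded triangles. The interior of the cone is embedded in $M$. Let $vp,vp'$ be the two edges of $\LL$ at $v$, with $p,p'\in S$. We first number the triangles $t_1,\dots,t_n$ so that $p\in t_1$, $p'\in t_n$, and
\[
E_r=t_1\cup\dots\cup t_r,\qquad E'_r=t_{r+1}\cup\dots\cup t_n
\]
are discs for $0<r<n$. By planar duality, it suffices that both sets of triangles be connected in the dual graph. No single triangle separates this graph, since its complement in $S$ is connected. Choose distinct $t_1\ni p$ and $t_n\ni p'$. Suppose that $t_1,\dots,t_r$ have been chosen, with $r<n-1$ and $E'_r$ connected. Among the triangles of $E'_r$ adjacent to $E_r$, let $t_{r+1}$ be one farthest from $t_n$ within $E'_r$. It is not $t_n$, because $t_n$ does not separate. A component of $E'_{r+1}$ missing $t_n$ would be adjacent to $E_r$, because $t_{r+1}$ does not separate, and would contain a farther choice. So $E'_{r+1}$ is connected.

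Take a new vertex $v'$. For $0<r<n$, form $\T_r$ by replacing $v*S$ with
\[
(v'*E_r)\ \cup\ (vv'*\partial E_r)\ \cup\ (v*E'_r),
\]
and replacing $vp$ in $\LL$ with $vv'$ and $v'p$. Every new edge joins $v'$ to an old vertex, so $\T_r$ is an $H$-triangulation. Color $v'v$ by $g$, and $v'w$ by $g\Phi(vw)$ for $w\in E_r$; keep the old colors elsewhere. This coloring is admissible by hypothesis.

We get $\T_1$ from $\T$ by a bubble move on a face of $v*t_1$ containing $vp$, followed by a $2\to3$ move with $v*t_1$. Symmetrically, we get $\T_{n-1}$ from the copy of $\T$ in which $v'$ replaces $v$, and this copy is colored by $\delta^{v,g}\Phi$. For $0<r<n-1$, the triangle $t_{r+1}$ has one or two sides in $E_r$. If it has one, say $xy$, then $\T_{r+1}$ arises from $\T_r$ by the $2\to3$ move on $v*t_{r+1}$ and $vv'xy$. If it has two, then it has one side in $E'_{r+1}$, and $\T_r$ arises from $\T_{r+1}$ in the same way.

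Apply Lemma~\ref{L:move} to each move. The two copies of $\T$ differ by a homeomorphism of the cone that fixes its boundary, and this preserves $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\Phi$ and $\Phi'=\delta\Phi$ be admissible colorings of $\T$. Suppose that $\delta(v)=h\ne1$. By (D4), choose $g$ so that $g$, $gh^{-1}$, $g\Phi(e)$ and $gh^{-1}\Phi'(e)$ are good for all edges $e$ leaving $v$. By Lemma~\ref{L:gauge}, we may replace $\Phi$ and $\Phi'$ with $\delta^{v,g}\Phi$ and $\delta^{v,gh^{-1}}\Phi'$. These differ by a gauge that is non-trivial at fewer vertices. By induction, $\Kas(\T,\Phi,\zeta)$ depends on $\Phi$ only through $[\Phi]$, up to $\doteq$.

Every conjugacy class has an admissible representative on every triangulation. Indeed, treat the vertices one at a time, using (D4) to choose a gauge $\delta^{v,g}$ that makes the colors at $v$ good.

Finally, join two $H$-triangulations by moves, using Proposition~\ref{P:BB}. For each move, represent the given conjugacy class by an admissible coloring of the larger triangulation. Its restriction represents the same class, and Lemma~\ref{L:move} shows that the move preserves the state sum up to a power of $\tq$.
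\end{proof}

\begin{remark}
The identities \eqref{E:unused} were not used, so the theorem holds without them.
\end{remark}

\end{document}
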